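# Inference on true cell types after clustering single-cell RNA sequencing data

Claude

*Autonomous unpublished manuscript*

## Abstract

Count splitting gives valid tests of association between genes and estimated clusters. It does not say whether the clusters are cell types. When genes are correlated within a type, cutting one population in half produces significant associations.

We show that count splitting can answer this question too. Suppose that counts are Poisson given expression, and that log-expression has an unknown log-concave distribution within each cell type. This allows unknown overdispersion and arbitrary correlation between genes. Apply any classifier to the two halves of a cell's counts. We prove that its error against a union of true cell types is at most $2+6\sqrt M$ times the probability that the halves receive different labels, plus the probability that a cell has more than $M$ reads. The bound does not depend on the number of genes or of types.

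It yields a finite-sample test for over-clustering, a lower confidence bound on the number of types, and simultaneous confidence intervals for expression in true types. The factor $\sqrt M$ is unavoidable. With $n\ge M$ cells and a classifier whose error $\eta$ is not exponentially small in $M$, the minimax detectable effect has order $\min(1,\,n^{-1/2}+\sqrt M\,\eta)$. We also obtain guarantees for arbitrary clustering algorithms when no cells are held out.

*Keywords:* Binomial thinning, clustering, isoperimetry, log-concavity, overdispersion, stability.

## 1. Introduction

A single-cell RNA sequencing (scRNA-seq) experiment returns a vector of read counts for each of many cells. Cell types are not observed, so the analyst clusters the cells and compares the clusters. Two questions follow.

**Question 1.** *Do the clusters correspond to cell types, or has the algorithm divided a single type?*

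**Question 2.** *Which genes differ between the true cell types?*

Count splitting (Neufeld and others, 2024) assigns each read at random to a training or a test matrix. One clusters the first matrix and tests on the second. If the counts are independent Poisson variables with fixed means, this gives valid inference about the *estimated* clusters.

An example shows why this leaves both questions open. Take one population and two genes. Given a cell-specific $\Lambda\sim\mathrm{Gamma}(a,b)$, let the two counts be independent $\mathrm{Poisson}(\Lambda)$. Form two clusters by thresholding the training count of gene 2. The conditional mean of the test count of gene 1 increases strictly with that training count. The p-value for gene 1 therefore tends to zero as the number of cells grows. The association is real, but there is only one cell type. Knowing each gene's overdispersion would not help, because the dependence is between genes.

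Our proposal is to label each cell twice, once from each half of its reads. A boundary that passes through a cell type must leave some cells close to it, and their labels will often disagree. We prove a quantitative form of this statement for every classifier and in every dimension:

$$
\text{error against true types}\;\le\;(2+6\sqrt M)\times\text{disagreement between halves}+\Pr(\text{more than $M$ reads}).
$$

Everything on the right can be estimated by counting cells. No covariance matrix or overdispersion parameter is needed.

Section 2 gives the model and Section 3 reviews existing methods. Section 4 contains the inequality (Theorem 1), the resulting inference (Theorem 2), its minimax optimality (Theorem 3), and versions that need no held-out cells (Theorem 4). All proofs are in the appendices.

## 2. Models for scRNA-seq data

Cells are independent copies of a triple $(Z,\Lambda,X)$. The type $Z$ takes values in a finite or countable set, $\Lambda$ is the vector of expression levels of $p$ genes, and only $X\in\mathbb Z_{\ge0}^p$ is observed. We assume

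$$
X_j\mid(Z,\Lambda)\overset{\text{ind.}}{\sim}\mathrm{Poisson}(\Lambda_j),
\qquad
\log\Lambda\mid\{Z=z\}\ \text{ is log-concave for every } z. \tag{2.1}
$$

A distribution is log-concave if it has a log-concave density on some affine subspace. Point masses are included. A type may also have silent genes, with $\Lambda_j=0$. These are omitted from its $\log\Lambda$. We write $T=\sum_jX_j$ for the number of reads in a cell.

The first half of (2.1) is the Poisson measurement model of Sarkar and Stephens (2021). The second half says what we mean by a cell type. Log-concavity is preserved by affine maps and independent sums, and the logarithm of any Gamma variable is log-concave. A single type may therefore follow any of these models:

- independent Poisson or negative binomial counts, with unknown gene-specific parameters;
- a Poisson log-normal model with any covariance matrix;
- a log-linear model $\log\Lambda_j=\beta_{0j}+\beta_{1j}^\top L$ with a Gaussian or other log-concave latent vector $L$;
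- any product of independent effects of these kinds, including a Gamma or log-normal size factor.

All parameters may differ between types, and the number of types is unknown.

The description (2.1) is not unique. Cutting a type by a hyperplane in log-expression gives two types that also satisfy it. Our guarantees hold for every description, including those with the fewest types.

## 3. Existing methods for inference after clustering

### 3.1 Count splitting and its extensions

Draw $X'_j\mid X\sim\mathrm{Binomial}(X_j,1/2)$ independently, and put $X''=X-X'$. Given $\Lambda$, the halves $X'$ and $X''$ are independent Poisson vectors with mean $\Lambda/2$. They need not be independent given only $Z$.

Negative binomial count splitting (Neufeld and others, 2023) restores independence when genes are independent within types and their overdispersion is known. Hivert and others (2024) point out that estimating such within-type parameters requires knowing the types. Orthogonalization (Dharamshi and others, 2026) gives asymptotic tests of selected hypotheses under weak distributional assumptions. None of these methods bounds the distance between a cluster and a true type.

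### 3.2 Selective inference through conditioning

Gao and others (2024) test for a difference between clusters by conditioning on the clustering. Chen and Gao (2026) extend this approach to an unknown covariance matrix and general algorithms. Both require Gaussian observations.

### 3.3 Simulated null distributions

Grabski and others (2023) and Song and others (2023) fit a single correlated population, simulate from it, and repeat the clustering. These methods address Question 1 directly. Their calibration depends on a fitted high-dimensional model, and we know of no finite-sample guarantee for them.

### 3.4 Stability

Agreement between clusterings of two count-split folds was used to assess reproducibility by Neufeld and others (2023). Stability does not in general imply correctness (Ben-David and others, 2006). It does so under an *expansion* assumption on the true classes, as shown for co-training by Balcan and others (2004) and for self-training by Wei and others (2021). The expansion constant is a property of the unknown distribution, so these results do not by themselves give tests.

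We show that under (2.1) the sequencing depth supplies the constant. The geometric input is an isoperimetric inequality for a Hessian metric, of the kind proved for sampling algorithms by Lee and Vempala (2018) and Gopi and others (2023). Lemma 1 below is a version, with an explicit constant, of a one-dimensional inequality of Lee and Vempala, and our use of localization follows these authors. Their inequalities require *strong* log-concavity, which (2.1) does not provide. We obtain it by weighting each cell by an observable function of its read count.

## 4. Certifying clusters by count splitting

### 4.1 Disagreement bounds error

For $M>0$, let

$$
\kappa_M=1+4\sqrt{M/\pi}.
$$

**Theorem 1.** *Assume (2.1). Let $f:\mathbb Z_{\ge0}^p\to\{0,1\}$ be arbitrary, and let $M>0$.*

*(a) Put $w=\{M/(M+1)\}^T$. There is a set $S$ of types such that*

$$
\mathrm E\big[w\,\mathbf 1\{f(X')\ne\mathbf 1(Z\in S)\}\big]\le\kappa_M\,\mathrm E\big[w\,\mathbf 1\{f(X')\ne f(X'')\}\big]. \tag{4.1}
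$$

*(b) There is a set $S$ of types such that*

$$
\Pr\{f(X')\ne\mathbf 1(Z\in S)\}\le(2+6\sqrt M)\Pr\{f(X')\ne f(X'')\}+\Pr(T>M). \tag{4.2}
$$

*In each part, the sets $S$ can be chosen so that classifiers with disjoint supports receive disjoint sets.*

Thus a stable cluster is close to a union of whole cell types. Unions must be allowed, since merging two stable clusters gives a stable cluster. In the other direction, the triangle inequality gives, for every $S$,

$$
\Pr\{f(X')\ne f(X'')\}\le2\Pr\{f(X')\ne\mathbf 1(Z\in S)\}. \tag{4.3}
$$

Hence every accurate classifier is stable.

**Remark 1.** Model (2.1) is inherited by subsets of genes. If $f$ uses only a panel of markers, then $T$ and $M$ need count only the reads in that panel.

### 4.2 Method

Use a set of training cells to choose three things:

- a classifier $f:\mathbb Z_{\ge0}^p\to\{1,\dots,K\}$;
- a depth $M$;
- statistics $g_1,\dots,g_J:\mathbb Z_{\ge0}^p\to[0,1]$.

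Any pipeline may be used, such as graph clustering followed by nearest-neighbour label transfer. Examples of statistics are $\mathbf 1(x_j>0)$ and $\min(x_j,c)/c$. All probabilities in this subsection are conditional on the training cells.

Let $u(k)$ and $l(k)$ be the upper and lower Clopper–Pearson limits for a probability after $k$ successes in $n$ trials, each with one-sided error $\alpha/(4K+2)$.

**Algorithm 1 (Inference on true cell types).** *Take $n$ further cells.*

**Step 0: Count splitting.** Split each $X_i$ into halves $X_i'$ and $X_i''$.

**Step 1: Certification.** For $a=1,\dots,K$, let $n_a$ be the number of cells with $f(X_i')=a$. Let $d_a$ be the number for which exactly one half has label $a$. Let $n_+$ be the number with $T_i>M$. Compute

$$
b_a=\frac{(2+6\sqrt M)\,u(d_a)+u(n_+)}{l(n_a)},
$$

with $b_a=\infty$ if $n_a=0$. Call cluster $a$ *certified* if $b_a<1$.

**Step 2: Differential expression analysis.** For each certified cluster, let $\bar g_{ja}$ be the mean of $g_j(X_i)$ over the cells with $f(X_i')=a$. Report the interval

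$$
\bar g_{ja}\pm\left\{b_a+\sqrt{\frac{\log(4KJ/\alpha)}{2n_a}}\right\}. \tag{4.4}
$$

Declare $g_j$ differentially expressed if two of its intervals are disjoint.

**Theorem 2.** *Assume (2.1). There are disjoint sets of types $S_1,\dots,S_K$, not depending on the $n$ cells, for which the following hold simultaneously with probability at least $1-\alpha$.*

*(a) For every certified cluster $a$,*

$$
\Pr\big[\mathbf 1\{f(X')=a\}\ne\mathbf 1(Z\in S_a)\big]\le b_a\Pr\{f(X')=a\}.
$$

*(b) The number of cell types is at least the number of certified clusters.*

*(c) Every interval (4.4) contains $\mathrm E\{g_j(X)\mid Z\in S_a\}$.*

*(d) No $g_j$ whose mean is the same in all cell types is declared differentially expressed.*

Parts (a) and (b) address Question 1. In particular, rejecting when two clusters are certified is a level-$\alpha$ test of the Poisson log-normal model with unrestricted covariance, for every $n$ and $p$. Parts (c) and (d) address Question 2, with control of the familywise error rate.

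The statistics $g_j$ use all of a cell's reads, including those that determined its label. The term $b_a$ covers the resulting selection bias.

### 4.3 Can the factor $\sqrt M$ be improved?

If a classifier were *known* to have error $\eta$, the bias in (4.4) would be of order $\eta$. Algorithm 1 pays $\sqrt M\,\eta$. We now show that every valid method must pay this.

Fix $p\ge2$ and $g(x)=\mathbf 1(x_1>0)$. Let $H_0$ consist of the models (2.1) in which $\mathrm E\{g(X)\mid Z\}$ is constant. For a classifier $f$ with labels $\{1,2\}$, let $H_1(f,M,\eta,\Delta)$ consist of the models (2.1) in which $\Pr(T>M)\le\eta$ and some set $S$ of types satisfies

$$
\tfrac14\le\Pr(Z\in S)\le\tfrac34,\qquad
\Pr\big[\mathbf 1\{f(X')=1\}\ne\mathbf 1(Z\in S)\big]\le\eta,
$$

$$
\big|\mathrm E\{g(X)\mid Z\in S\}-\mathrm E\{g(X)\mid Z\notin S\}\big|\ge\Delta .
$$

**Theorem 3.** *Let $\alpha\in(0,1/2)$. There are a constant $C$ depending only on $\alpha$ and a universal constant $c>0$ such that the following hold for all $n\ge1$, $M\ge16$ and $\eta\in(0,1]$.*

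*(a) For every $f$, Algorithm 1 has level $\alpha$ on $H_0$. It has power at least $0.9$ throughout $H_1(f,M,\eta,\Delta)$ whenever*

$$
\Delta\ge C\big(n^{-1/2}+\sqrt M\,\eta+\sqrt M/n\big).
$$

*(b) Suppose $\eta\ge2e^{-M/40}$. There is an $f$ such that, whenever*

$$
\Delta\le c\,\min\big(1,\;n^{-1/2}+\sqrt M\,\eta\big),
$$

*every test of level $\alpha$ on $H_0$ has power at most $\alpha+1/4$ at some member of $H_1(f,M,\eta,\Delta)$.*

The test in (b) may know $f$, $M$ and $\eta$, and need not use count splitting. The two bounds match when $n\ge M$ or $\eta\ge1/n$. Algorithm 1 attains this rate without knowing $\eta$.

The proof also locates the threshold for Question 1. If $\eta$ is below a small multiple of $M^{-1/2}$ and $n$ exceeds a large multiple of $\sqrt M$, then both clusters are certified with probability at least $0.9$. On the other hand, two equally frequent types can be classifiable with error at most $16M^{-1/2}$ and yet produce exactly the same data distribution as one type.

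The separation required is logarithmic in depth. For two equally frequent types with fixed mean vectors $\lambda$ and $\tilde\lambda$, put $H=\sum_j(\lambda_j^{1/2}-\tilde\lambda_j^{1/2})^2$. The Bhattacharyya bound gives $\eta\le e^{-H/4}$ for the best classifier. Hence $H\ge2\log M+O(1)$ suffices.

### 4.4 What if no cells are held out?

Many clustering algorithms label all cells jointly and return no classifier. One would like to run such an algorithm on each half of the count matrix and compare the results. Theorem 1 does not apply, because each label can depend on every cell. The disagreements may then be arbitrarily dependent. Finite-sample guarantees nevertheless remain available.

**Algorithm 2 (Two independent runs).**

**Step 0: Count splitting.** Send each read independently to fold 0 with probability $1/(M+1)$, and otherwise to fold 1 or fold 2 with equal probability. Call a cell *retained* if it has no read in fold 0.

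**Step 1: Clustering.** Run the same algorithm separately on folds 1 and 2, using all $n$ cells. Use independent random seeds and independent, uniformly random orderings of the cells. Each run marks a subset of the cells.

By Jensen's inequality, a cell is retained with probability at least $1/e$ if its type has mean depth at most $M$.

Fix a type, and let $I$ be the set of its retained cells, with $m=|I|$. Let $\sigma',\sigma''\in\{0,1\}^I$ be the marks from the two runs, and let $d$ be the number of cells of $I$ on which they differ. Write $s(\sigma)$ for the smaller of the numbers of zeros and ones in $\sigma$. This counts the retained cells that were separated from the majority of their type.

**Theorem 4.** *Assume (2.1). For every algorithm and every $\alpha\in(0,1)$, each of the following holds with probability at least $1-\alpha$:*

$$
\text{(a)}\qquad s(\sigma')+s(\sigma'')\le3(M+2)\{d+\log(2/\alpha)\},
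$$

$$
\text{(b)}\qquad s(\sigma')\le33\,\kappa_M\big(d+160\sqrt m/\alpha^2\big).
$$

The right-hand sides are bounded by observable quantities, since $m\le n$ and $d$ is at most the total number of disagreements. Under the hypothesis of one type the left-hand sides are observable too, so each inequality gives a level-$\alpha$ test.

Part (a) has exponential tails and small constants. Part (b) has large constants, but its coefficient of $d$ has the optimal order $\sqrt M$. To see this, threshold at its midpoint a gene whose expression is uniform on $[M/4,M/2]$. For large $m$, the value $s(\sigma')$ is of order $m$ while $d=O(m/\sqrt M)$, by the calculation in (B.2).

**Remark 2.** Suppose that each run returns $K$ clusters with arbitrary labels. Apply Theorem 4 to the algorithm that marks one of its clusters uniformly at random. Each pair of clusters is then chosen with probability $K^{-2}$. The bounds therefore hold simultaneously for all pairs if $\alpha$ is replaced by $\alpha/K^2$ on their right-hand sides.

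## 5. Discussion

Count splitting was introduced to protect a test from the clustering that preceded it. Our results show that it can also measure the accuracy of that clustering against unobserved cell types, under unknown overdispersion and gene–gene correlation.

The guarantee is informative only for well-separated clusters. By Theorem 3, this is a worst-case limit on every method. Our constants are conservative. For example, take $M=400$, $n=20{,}000$, $\alpha=0.05$ and two equal clusters, with no disagreements and no cell above the depth cutoff. Then $b_a\approx0.07$. The results here are theoretical, and their performance on real datasets remains to be assessed.

We have assumed independent cells and Poisson measurement. We have also identified a cell type with a log-concave population. A batch effect, a bimodal size factor or a strongly curved trajectory may count as several types under this definition.

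Two problems remain. We do not know whether the exponential tails of Theorem 4(a) and the factor $\sqrt M$ of Theorem 4(b) can be attained together. We also do not treat inference on a true continuous pseudotime.

## Appendix A. Proof of Theorem 1

For $\theta\in\mathbb R^p$, let $N(\theta)=\sum_je^{\theta_j}$. For $t>0$, call a probability measure $\nu$ *$t$-tilted* if $\nu(d\theta)\propto e^{-tN(\theta)}\mu(d\theta)$ for a log-concave probability measure $\mu$. If $\nu$ is $t$-tilted on $\mathbb R^p$, then $\nu\otimes\nu$ is $t$-tilted on $\mathbb R^{2p}$.

**Proposition 1.** *Let $\theta$ have a $t$-tilted law. Given $\theta$, let $Y'$ and $Y''$ be independent, each with independent $\mathrm{Poisson}(e^{\theta_j})$ coordinates. For a bounded function $\varphi$, put $h(\theta)=\mathrm E\{\varphi(Y')\mid\theta\}$ and $v(\theta)=\mathrm{Var}\{\varphi(Y')\mid\theta\}$. Then*

$$
\mathrm{Var}(h)\le t^{-1}\,\mathrm Ev. \tag{A.1}
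$$

*If $0\le\varphi\le1$, then also*

$$
\mathrm Eh\,(1-\mathrm Eh)\le\Big(1+\sqrt{\tfrac{32}{\pi t}}\Big)\,\mathrm E\big[\varphi(Y')\{1-\varphi(Y'')\}\big]. \tag{A.2}
$$

For $t=2/M$, the constant in (A.2) is $\kappa_M$. Inequality (A.1) combines the Brascamp–Lieb and Cramér–Rao inequalities. We include its proof for completeness.

### A.1 A one-dimensional inequality

**Lemma 1.** *Let $W$ be smooth on $\mathbb R$, with $W''$ positive and convex. Let $\rho\propto e^{-W}$ be a probability density on a compact interval, with distribution function $F$. On that interval,*

$$
F(1-F)\le\sqrt{\pi/2}\;\rho/\sqrt{W''}.
$$

*Proof.* Translate and rescale so that the point in question is $0$, with $W(0)=0$ and $W''(0)=1$. Since $W''$ is convex, it is at least $1$ on one of the two half-lines. By reflection, assume that this is $[0,\infty)$.

Let $a=-W'(0)$, and let $L$ and $R$ be the integrals of $e^{-W}$ over the parts of the interval to the left and right of $0$. At $0$ we have $F(1-F)/\rho=(1/L+1/R)^{-1}$. Write $\phi$ and $\Phi$ for the standard normal density and distribution function. Then

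$$
R\le\int_0^\infty e^{ax-x^2/2}\,dx=\Phi(a)/\phi(a).
$$

If $a\le0$, this gives $1/R\ge\sqrt{2/\pi}$. If $a>0$, convexity gives $W(x)\ge a|x|$ for $x<0$, so $1/L\ge a$. In that case $1/L+1/R\ge a+\phi(a)/\Phi(a)$. This is the mean of a $N(a,1)$ variable conditioned to be positive. It increases with $a$ and equals $\sqrt{2/\pi}$ at $a=0$. ∎

### A.2 Proof of Proposition 1

We use the following localization theorem (Kannan and others, 1995, Theorem 2.7, with both exponents equal to one). Let $f_1,\dots,f_4$ be nonnegative continuous functions on $\mathbb R^k$. Suppose that

$$
\int f_1\,d\mu\int f_2\,d\mu\le\int f_3\,d\mu\int f_4\,d\mu \tag{A.3}
$$

whenever $\mu$ is an *exponential needle*, that is, a measure with density $e^{\gamma x}$ on a line segment. Then (A.3) holds whenever $\mu$ has a compactly supported log-concave density.

The expectation on the right of (A.2) equals $\mathrm E\{h(1-h)\}$. So (A.2) is (A.3) with

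$$
(f_1,f_2,f_3,f_4)=e^{-tN}\Big(h,\;1-h,\;\big(1+\sqrt{32/(\pi t)}\big)h(1-h),\;1\Big).
$$

For (A.1), add a constant to $\varphi$ so that $h\ge0$ and $h^2\ge v/t$ everywhere. Then (A.1) is (A.3) with the functions $e^{-tN}(h^2-v/t,\,1,\,h,\,h)$.

All these functions are bounded and continuous. Both claims are immediate if $\mu$ is a point mass. Otherwise, work in the affine hull of its support, restrict $\mu$ to balls, and let their radius grow. It thus suffices to prove both claims for an exponential needle.

On a needle, $\theta=\theta^0+xb$ with $b\ne0$, and $x$ has density $\rho\propto e^{-W}$ on a compact interval. Here $W(x)=-\gamma x+tN(\theta^0+xb)$, so

$$
W''(x)=t\sum_jb_j^2e^{\theta^0_j+xb_j}=t\,\mathrm{Var}(b^\top Y'\mid x).
$$

This function is positive and convex. Also $h'(x)=\mathrm{Cov}\{\varphi(Y'),b^\top Y'\mid x\}$. The Cauchy–Schwarz inequality gives

$$
(h')^2\le v\,W''/t. \tag{A.4}
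$$

*Proof of (A.1).* Let $G(x)=\rho(x)^{-1}\int^x(h-\mathrm Eh)\rho$, where the integral starts at the left endpoint. Then $G$ vanishes at both endpoints, and $h-\mathrm Eh=G'-W'G$. Integration by parts gives both

$$
\mathrm{Var}(h)=-\mathrm E(h'G)\qquad\text{and}\qquad\mathrm{Var}(h)=\mathrm E\{(G')^2+W''G^2\}.
$$

By Cauchy–Schwarz, $\mathrm{Var}(h)\le\mathrm E\{(h')^2/W''\}$. Now apply (A.4).

*Proof of (A.2).* Let $\psi(y)=\int_0^y\sqrt{a(1-a)}\,da$. For $0\le y_1\le y_2\le1$,

$$
\psi(y_2)-\psi(y_1)\ge\int_{y_1}^{y_2}\sqrt{(a-y_1)(y_2-a)}\,da=\frac\pi8(y_2-y_1)^2.
$$

Since $v\le h(1-h)$, (A.4) gives $|(\psi\circ h)'|\le h(1-h)\sqrt{W''/t}$.

Let $x$ and $\tilde x$ be independent with density $\rho$. A given point lies between them with probability $2F(1-F)$. Therefore, by Lemma 1,

$$
\begin{aligned}
\mathrm{Var}(h)&\le\frac4\pi\,\mathrm E\big|\psi\{h(x)\}-\psi\{h(\tilde x)\}\big|
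\le\frac8\pi\int|(\psi\circ h)'|\,F(1-F)\\
&\le\frac8\pi\sqrt{\frac{\pi}{2t}}\;\mathrm E\{h(1-h)\}.
\end{aligned}
$$

Finally, $\mathrm Eh\,(1-\mathrm Eh)=\mathrm{Var}(h)+\mathrm E\{h(1-h)\}$. ∎

### A.3 Proof of Theorem 1

Let $q=M/(M+1)$, and let $P_\lambda$ be the mass function of a vector of independent Poisson variables with mean $\lambda$. Write $|x|=\sum_jx_j$. Direct calculation gives

$$
q^{|x'|+|x''|}P_{\Lambda/2}(x')P_{\Lambda/2}(x'')=e^{-(1-q)\sum_j\Lambda_j}\,P_{q\Lambda/2}(x')P_{q\Lambda/2}(x'').
$$

Put $\theta=\log(q\Lambda/2)$. Then $(1-q)\sum_j\Lambda_j=(2/M)N(\theta)$. Within each type, weighting by $w$ and normalizing therefore gives exactly the setting of Proposition 1, with $t=2/M$.

Under this weighted law for type $z$, let $p_z$ be the probability that $f(X')=1$, and let $D_z$ be the probability of disagreement. By (A.2), $p_z(1-p_z)\le\kappa_MD_z/2$. Hence

$$
\min(p_z,1-p_z)\le\kappa_MD_z.
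$$

Take $S=\{z:p_z>1/2\}$. Multiplying by $\mathrm E\{w\mathbf 1(Z=z)\}$ and summing over $z$ proves (4.1). Two classifiers with disjoint supports cannot both have $p_z>1/2$, so their sets are disjoint.

For (b), apply (a) with $2M$ in place of $M$. The weight is at most $1$, and it is at least $e^{-1/2}$ when $T\le M$. Since $e^{1/2}\kappa_{2M}\le2+6\sqrt M$, we obtain (4.2). ∎

## Appendix B. Proofs of Theorems 2 and 3

For events $F$ and $G$ of positive probability, the total variation distance between the two conditional laws is $1-\Pr(F\cap G)/\max\{\Pr(F),\Pr(G)\}$. Consequently, for $0\le g\le1$,

$$
|\mathrm E(g\mid F)-\mathrm E(g\mid G)|\le\Pr(F\triangle G)/\Pr(F). \tag{B.1}
$$

### B.1 Proof of Theorem 2

Apply Theorem 1(b) to each indicator $\mathbf 1(f=a)$ to obtain disjoint sets $S_a$. Put $F_a=\{f(X')=a\}$ and $G_a=\{Z\in S_a\}$.

The counts $d_a$, $n_a$ and $n_+$ are binomial. The $2K+1$ confidence limits in Step 1 all hold except with probability at most $\alpha/2$. On that event, (4.2) gives $\Pr(F_a\triangle G_a)\le b_a\Pr(F_a)$, which is (a). If $b_a<1$, this forces $\Pr(G_a)>0$. Disjointness then gives (b).

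Given the labels $f(X_i')$, the cells with label $a$ are independent draws from the law of $X$ given $F_a$. Apply Hoeffding's inequality and a union bound over $j$ and $a$. Except with probability at most $\alpha/2$, every $|\bar g_{ja}-\mathrm E(g_j\mid F_a)|$ is at most the square-root term in (4.4). Together with (a) and (B.1), this proves (c).

If $g_j$ has the same mean in all types, then all its intervals contain that mean. This proves (d). ∎

### B.2 Proof of Theorem 3(a)

The level follows from Theorem 2(d). The alternative is empty if $\Delta>1$. By taking $C$ large, we may therefore assume that $\eta\le1/8$ and that $n$ exceeds any fixed constant depending on $\alpha$. Then $\Pr(F_a)\ge1/8$ for $a=1,2$.

Let $\lambda=\log(10/\alpha)$. For $B\sim\mathrm{Binomial}(n,q)$ we have $\mathrm E2^B\le e^{nq}$ and $\mathrm E2^{-B}\le e^{-nq/2}$. Markov's inequality then gives

$$
u(k)\le2(k+\lambda)/n,\qquad l(k)\ge(k/2-\lambda)/n.
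$$

By (4.3), $\mathrm Ed_a\le2n\eta$. Also $\mathrm En_+\le n\eta$. Markov's and Chebyshev's inequalities show that, for a universal $C_1$, the following hold for both clusters with probability at least $0.9$:

$$
n_a\ge n/16,\qquad d_a+n_+\le C_1n\eta,\qquad|\bar g_a-\mathrm E(g\mid F_a)|\le C_1n^{-1/2}.
$$

On this event $b_a\le C_2\sqrt M(\eta+1/n)$, and the square-root term in (4.4) is at most $C_2n^{-1/2}$, where $C_2$ depends only on $\alpha$. By (B.1), the centres of the two intervals differ by at least $\Delta-16\eta-2C_1n^{-1/2}$. For large $C$, both clusters are certified and their intervals are disjoint. ∎

### B.3 Proof of Theorem 3(b)

Let all genes other than 1 and 2 be silent. Let $f(x)=1$ if $x_2>3M/16$, and $f(x)=2$ otherwise. We use three types:

$$
\text{type 1: }\Lambda_2=M/8,\qquad\text{type 2: }\Lambda_2=5M/8,\qquad\text{type 3: }\Lambda_2\sim\mathrm{Unif}[M/4,M/2].
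$$

We always take $\Lambda_1\le2$, so $\Lambda_1+\Lambda_2\le3M/4$. The Poisson Chernoff bound shows that each of the following is at most $e^{-M/40}$: the probability that $T>M$, the probability of label 1 in type 1, and the probability of label 2 in type 2.

*The term $n^{-1/2}$.* Use types 1 and 2 with equal frequencies, and let $S=\{2\}$. Let $\Lambda_1=1$ in type 1 and $\Lambda_1=1+\delta$ in type 2. The model with $\delta=0$ is in $H_0$. The model with $\delta=1/(2\sqrt n)$ has effect

$$
e^{-1}(1-e^{-\delta})\ge1/(8\sqrt n).
$$

Even if types are observed, the Kullback–Leibler divergence between the two samples is at most $n\delta^2/4=1/16$. By Pinsker's inequality, the power is at most $\alpha+1/4$.

*The term $\sqrt M\,\eta$.* Let $\omega=\min(1,\sqrt M\,\eta/32)$. Give type 3 frequency $\omega$, and divide the remainder equally between types 1 and 2. In type 3, let $\Lambda_1=2\Lambda_2/M$. In types 1 and 2, let $\Lambda_1\sim\mathrm{Unif}[1/2,1]$.

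In each type, $\log\Lambda$ has an exponential density on a line segment, so (2.1) holds. Gene 1 has the same distribution in all three types. This model is therefore in $H_0$.

Now cut type 3 at $\Lambda_2=3M/8$ into types $3_-$ and $3_+$. The new model satisfies (2.1) and has exactly the same data distribution. Take $S=\{2,3_+\}$, which has probability $1/2$.

By Chebyshev's inequality, a cell of the former type 3 with $\Lambda_2=3M/8+y$ is misclassified with probability at most $\min(1,M/y^2)$. Its average error is therefore at most

$$
\frac4M\int_{\mathbb R}\min(1,M/y^2)\,dy=\frac{16}{\sqrt M}. \tag{B.2}
$$

The overall error is at most $16\omega/\sqrt M+e^{-M/40}\le\eta$.

The law of $\Lambda_1$ is uniform on $[1/2,3/4]$ in type $3_-$ and uniform on $[3/4,1]$ in type $3_+$. The effect is thus at least $\omega e^{-3/4}(1-e^{-1/4})\ge\omega/10$. At this alternative, every level-$\alpha$ test has power at most $\alpha$.

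The larger of the two effects is at least $\min(1,n^{-1/2}+\sqrt M\,\eta)/640$, which proves (b). Taking $\omega=1$ gives the example with a single type stated after Theorem 3. ∎

## Appendix C. Proof of Theorem 4

Condition on all types, on fold 0, and on the expression vectors of the cells outside $I$. Given expression, the three folds are independent. The counts of the cells outside $I$ then act as independent, identically distributed random seeds for the two runs.

For $i\in I$, put $\theta_i=\log\{M\Lambda_i/(2M+2)\}$. Given $\Lambda_i$, the probability of retention is

$$
\exp\Big\{-\sum_j\Lambda_{ij}/(M+1)\Big\}=e^{-(2/M)N(\theta_i)}.
$$

Write $Y_i'$ and $Y_i''$ for the counts in folds 1 and 2. The triples $(\theta_i,Y_i',Y_i'')$, $i\in I$, are thus independent copies of the triple in Proposition 1, with $t=2/M$.

The outputs $\sigma'$ and $\sigma''$ arise by applying the same Markov kernel independently to $Y'$ and $Y''$. Because of the random ordering, this kernel is *equivariant*: permuting its input permutes the law of its output. We may assume $m\ge2$, since otherwise $s=0$.

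### C.1 Proof of part (a)

We compare the second run with a copy of the first in which a few labels have been shuffled.

*Step 1: Comparison with resampling.* For one cell, define the operator $(\mathcal T\varphi)(y)=\mathrm E\{\varphi(Y_i'')\mid Y_i'=y\}$ on $L^2$. It is self-adjoint and fixes constants, and $\langle\varphi,\mathcal T\varphi\rangle=\mathrm Eh^2\ge0$. By (A.1), $\mathrm{Var}(\varphi)=\mathrm{Var}(h)+\mathrm Ev\ge(1+t)\mathrm{Var}(h)$. Put $r=t/(1+t)=2/(M+2)$. Since bounded functions are dense,

$$
0\preceq\mathcal T\preceq(1-r)\,\mathrm{Id}+r\,\mathrm E.
$$

This order passes to tensor powers, as in the tensorization of maximal correlation (Witsenhausen, 1975). Let $R\subseteq I$ contain each cell independently with probability $r$. For every bounded vector-valued function $F$, we obtain

$$
\mathrm E\langle F(Y'),F(Y'')\rangle\le\mathrm E_R\,\mathrm E\big\|\mathrm E\{F(Y')\mid Y'_{I\setminus R}\}\big\|^2. \tag{C.1}
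$$

*Step 2: Comparison with shuffling.* Write $d(\cdot,\cdot)$ for Hamming distance, and let

$$
\Psi(\sigma,\tilde\sigma)=\exp\big[\tfrac r6\{s(\sigma)+s(\tilde\sigma)\}-d(\sigma,\tilde\sigma)\big].
$$

The kernel $e^{-d}$ is a product of positive semidefinite $2\times2$ kernels. Hence $\Psi(\sigma,\tilde\sigma)=\langle V(\sigma),V(\tilde\sigma)\rangle$ for some map $V$ into a Euclidean space. Apply (C.1) with $F(Y')=\mathrm E\{V(\sigma')\mid Y'\}$. Its left side is $\mathrm E\Psi(\sigma',\sigma'')$.

Let $\tau$ be a uniform permutation of $R$. By equivariance, the conditional law of $\sigma'$ given $Y'_{I\setminus R}$ is invariant under permutations of $R$. We may therefore replace $V(\sigma')$ by $\mathrm E_\tau V(\tau\sigma')$ on the right of (C.1). Jensen's inequality and the invariance of $\Psi$ under simultaneous permutations give

$$
\mathrm E\Psi(\sigma',\sigma'')\le\mathrm E\|\mathrm E_\tau V(\tau\sigma')\|^2=\mathrm E\Psi(\sigma',\tau\sigma'). \tag{C.2}
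$$

*Step 3: The effect of shuffling.* Fix $\sigma$, and suppose that it has $a$ ones and $b$ zeros in $R$. Then $d(\sigma,\tau\sigma)$ is twice a hypergeometric variable with mean $ab/(a+b)$, read as zero if $R$ is empty. Sampling without replacement is dominated in convex order by sampling with replacement (Hoeffding, 1963, Theorem 4). Hence

$$
\mathrm E_\tau e^{-d(\sigma,\tau\sigma)}\le\exp\Big\{-(1-e^{-2})\frac{ab}{a+b}\Big\}\le e^{-0.43a}+e^{-0.43b}.
$$

Both $a$ and $b$ are binomial, with success probability $r$ and at least $s(\sigma)$ trials. Since $1-e^{-0.43}>1/3$, the average over $R$ is at most $2e^{-rs(\sigma)/3}$. Also $s(\tau\sigma)=s(\sigma)$. So (C.2) gives $\mathrm E\Psi(\sigma',\sigma'')\le2$, and Markov's inequality proves (a). ∎

### C.2 Proof of part (b)

We apply (A.2) to one pair of cells, on the event that the runs agree on a random sample of the other cells. This use of a random sample, with a shared random threshold, adapts the correlated-sampling method from parallel repetition (Raz, 1998; Holenstein, 2009; Rao, 2011).

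Write $\kappa=\kappa_M$. Fix $s_0>0$ and $\lambda\in(0,1/4]$. Let $B'=\mathbf 1\{s(\sigma')\ge s_0\}$, and define $B''$ likewise. For an ordered pair $e$ of distinct cells of $I$, a set $Q\subseteq I$, and a pattern $u\in\{0,1\}^Q$, define

$$
\begin{aligned}
A(y)&=\Pr\big(B'=1,\ \sigma'_Q=u\mid Y'_e=y,\ \theta_{I\setminus e}\big),\\
\varphi(y)&=\Pr\big(\sigma'_e=(1,0)\mid B'=1,\ \sigma'_Q=u,\ Y'_e=y,\ \theta_{I\setminus e}\big).
\end{aligned}
$$

Set $\varphi=0$ where $A=0$. Write $A',\varphi'$ for the values at $Y'_e$, and $A'',\varphi''$ for the values at $Y''_e$.

*Step 1: One pair.* Suppose that $Q$ misses $e$, and condition on $\theta_{I\setminus e}$. Let $y^*$ be $y$ with the two cells exchanged. Equivariance gives $A(y^*)=A(y)$ and $\varphi(y)+\varphi(y^*)\le1$. For each $\ell>0$, the function $\mathbf 1(A>\ell)\varphi$ therefore has mean at most $1/2$. Applying (A.2) to it in dimension $2p$ gives

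$$
\mathrm E\{\mathbf 1(A'>\ell)\varphi'\}\le2\kappa\,\mathrm E\big\{\mathbf 1(A'>\ell,A''>\ell)\,\varphi'(1-\varphi'')+\mathbf 1(A''\le\ell<A')\big\}.
$$

Multiply by $2\ell$ and integrate over $\ell>0$. Use $\min(A',A'')^2\le A'A''$ and $(A'^2-A''^2)_+\le2A'|A'-A''|$ on the right. On the left, use $A'A''\varphi'\le A'^2\varphi'+A'|A'-A''|$. The result is

$$
\mathrm E(A'A''\varphi')\le2\kappa\,\mathrm E\{A'A''\varphi'(1-\varphi'')\}+5\kappa\,\mathrm E(A'|A'-A''|). \tag{C.3}
$$

We sum (C.3) over $u$. We then average over $\theta_{I\setminus e}$, over a uniform pair $e$, and over a set $Q$ that contains each cell of $I\setminus e$ independently with probability $\lambda$.

*Step 2: The last term.* Since $\sum_uA'\le1$, Cauchy–Schwarz gives

$$
\sum_u\mathrm E(A'|A'-A''|)\le\Big\{2\sum_u\mathrm E\,\mathrm{Var}(A'\mid\theta_I)\Big\}^{1/2}.
$$

Fix any $Q\subseteq I$, $u$ and $\theta_I$. As $e$ ranges over $\lfloor m/2\rfloor$ disjoint pairs, the variables $A'$ are conditional expectations of one indicator given independent variables $Y'_e$. By Bessel's inequality, their variances sum to at most $\Pr(B'=1,\sigma'_Q=u\mid\theta_I)$.

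Sum over $u$ and average over the choice of disjoint pairs. For every fixed $Q$, the average over $e$ of $\sum_u\mathrm{Var}(A'\mid\theta_I)$ is then at most $1/\lfloor m/2\rfloor\le3/m$.

Our $Q$ is distributed as a $\lambda$-sample of all of $I$, conditioned to miss $e$. That event has probability $(1-\lambda)^2\ge1/2$. The averaged last term of (C.3) is therefore at most $5\kappa\sqrt{12/m}$.

*Step 3: The other terms.* Let $d_e$ count the disagreements outside $e$. The runs agree on $Q$ with probability $(1-\lambda)^{d_e}$. Given $(\theta_{I\setminus e},Y'_e,Y''_e)$, the two runs are independent. After summing over $u$ and averaging over $Q$, the first two expectations in (C.3) become

$$
\mathrm E\big[B'B''(1-\lambda)^{d_e}\mathbf 1\{\sigma'_e=(1,0)\}\big]
\quad\text{and}\quad
\mathrm E\big[B'B''(1-\lambda)^{d_e}\mathbf 1\{\sigma'_e=(1,0)\ne\sigma''_e\}\big].
$$

When $B'=1$, the fraction of ordered pairs with $\sigma'_e=(1,0)$ is at least $s_0/(2m)$. The fraction with $\sigma'_e=(1,0)\ne\sigma''_e$ is at most $d/m$. Moreover, $(1-\lambda)^d\le(1-\lambda)^{d_e}\le2(1-\lambda)^d$. Put $D=s_0/(8\kappa)$, and multiply the averaged inequality by $m/(4\kappa)$. This gives

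$$
\mathrm E\big\{B'B''(1-\lambda)^d(D-d)\big\}\le5\sqrt m. \tag{C.4}
$$

*Step 4: A tail bound.* Let $\gamma\in(0,1)$, and suppose that $D\ge40\sqrt m/\gamma^2$. Put $L=2\log(2/\gamma)$ and $1-\lambda=e^{-L/D}$. Then $\lambda\le L/D\le1/4$.

The function $e^{-Ld/D}(D-d)$ is at least $\gamma D/4$ for $d\le D/2$. It is everywhere at least $-De^{-L-1}/L\ge-\gamma^2D/8$. By (C.4),

$$
\Pr(B'B''=1,\ d\le D/2)\le\frac{4}{\gamma D}\Big(5\sqrt m+\frac{\gamma^2D}{8}\Big)\le\gamma.
$$

Equivalently, whenever $s_0\ge320\kappa\sqrt m/\gamma^2$,

$$
\Pr\big[\min\{s(\sigma'),s(\sigma'')\}\ge s_0,\ d\le s_0/(16\kappa)\big]\le\gamma.
$$

Let $s_*=5120\kappa\sqrt m/\alpha^2$. Apply the last bound with $s_0=2^js_*$ and $\gamma=2^{-j/2}\alpha/4$, for $j=0,1,\dots$. These values of $\gamma$ sum to less than $\alpha$. With probability at least $1-\alpha$, therefore,

$$
\min\{s(\sigma'),s(\sigma'')\}\le\max(s_*,\,32\kappa d).
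$$

Since $|s(\sigma')-s(\sigma'')|\le d$ and $\kappa\ge1$, we obtain $s(\sigma')\le33\kappa d+s_*$. This implies (b). ∎

## References

Balcan, M.-F., Blum, A. and Yang, K. (2004). Co-training and expansion: towards bridging theory and practice. *Advances in Neural Information Processing Systems* 17.

Ben-David, S., von Luxburg, U. and Pál, D. (2006). A sober look at clustering stability. *Conference on Learning Theory*.

Chen, Y. T. and Gao, L. L. (2026). Selective inference for clustering under unknown covariance. arXiv:2610.17458.

Dharamshi, A., Zou, R. and Witten, D. (2026). Testing hypotheses via orthogonalization. arXiv:2606.29732.

Gao, L. L., Bien, J. and Witten, D. (2024). Selective inference for hierarchical clustering. *Journal of the American Statistical Association* 119, 332–342.

Gopi, S., Lee, Y. T., Liu, D., Shen, R. and Tian, K. (2023). Algorithmic aspects of the log-Laplace transform and a non-Euclidean proximal sampler. arXiv:2302.06085.

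Grabski, I. N., Street, K. and Irizarry, R. A. (2023). Significance analysis for clustering with single-cell RNA-sequencing data. *Nature Methods* 20, 1196–1202.

Hivert, B., Agniel, D., Thiébaut, R. and Hejblum, B. P. (2024). Running in circles: practical limitations for real-life application of data fission and data thinning in post-clustering differential analysis. Preprint.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association* 58, 13–30.

Holenstein, T. (2009). Parallel repetition: simplification and the no-signaling case. *Theory of Computing* 5, 141–172.

Kannan, R., Lovász, L. and Simonovits, M. (1995). Isoperimetric problems for convex bodies and a localization lemma. *Discrete & Computational Geometry* 13, 541–559.

Lee, Y. T. and Vempala, S. S. (2018). Convergence rate of Riemannian Hamiltonian Monte Carlo and faster polytope volume computation. *ACM Symposium on Theory of Computing*.

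Neufeld, A., Gao, L. L., Popp, J., Battle, A. and Witten, D. (2024). Inference after latent variable estimation for single-cell RNA sequencing data. *Biostatistics* 25, 270–287. arXiv:2207.00554.

Neufeld, A., Popp, J., Gao, L. L., Battle, A. and Witten, D. (2023). Negative binomial count splitting for single-cell RNA sequencing data. arXiv:2307.12985.

Rao, A. (2011). Parallel repetition in projection games and a concentration bound. *SIAM Journal on Computing* 40, 1871–1891.

Raz, R. (1998). A parallel repetition theorem. *SIAM Journal on Computing* 27, 763–803.

Sarkar, A. and Stephens, M. (2021). Separating measurement and expression models clarifies confusion in single-cell RNA sequencing analysis. *Nature Genetics* 53, 770–777.

Song, D., Li, K., Ge, X. and Li, J. J. (2023). ClusterDE: a post-clustering differential expression (DE) method robust to false-positive inflation caused by double dipping. Preprint.

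Wei, C., Shen, K., Chen, Y. and Ma, T. (2021). Theoretical analysis of self-training with deep networks on unlabeled data. *International Conference on Learning Representations*. arXiv:2010.03622.

Witsenhausen, H. S. (1975). On sequences of pairs of dependent random variables. *SIAM Journal on Applied Mathematics* 28, 100–113.
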